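\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb P}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\calG}{\mathcal G}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Regular surfaces with non-birational bicanonical map]{The classification of regular surfaces of general type with non-birational bicanonical map}
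\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a minimal surface of general type with $q=0$, $K^2\ge3$ and no pencil of curves of genus 2. We prove that its bicanonical map is not birational if and only if either $S$ is the minimal model of a Du Val double plane, or the map has degree 2 onto a K3 or an Enriques surface. The map is not assumed to factor through an involution, or to be a morphism.

The new case is $p_g=0$. We show that if the degree exceeds 2, then the bicanonical map is a morphism onto a del Pezzo surface, Galois with group $\zz_2^2$. In particular the degrees 3 and 5 never occur.
\end{abstract}

\maketitle

Let $S$ be a smooth minimal complex surface of general type and let $\varphi$ be its bicanonical map. One says that $S$ presents the \emph{standard case} if it has a pencil of curves of genus 2. Such a pencil prevents $\varphi$ from being birational. By \cite{R}, all the other surfaces for which $\varphi$ is not birational have $K_S^2\le9$.

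The main source of examples goes back to Du Val. As in \cite{B1} and \cite[Definition 6]{BCP}, a \emph{Du Val double plane} is a double cover of one of the following kinds.
\begin{itemize}
\item[$\mathcal B$)] The base is $\mathbb F_2$, with negative section $C_0$ and fibre $f$. The branch curve is $C_0+G'$ with $G'\in|7C_0+14f|$, and its essential singularities, if any, are $[3,3]$-points tangent to fibres.
\item[$\mathcal D$)] The base is $\pp^2$ and the branch curve is a smooth octic.
\item[$\mathcal D_r$)] The base is $\pp^2$ and the branch curve consists of a curve of degree $10+r$ and $r\le 6$ lines through a point $\gamma$. It has multiplicity $2r+2$ at $\gamma$ and a $[5,5]$-point on each line. Any further essential singularity is a quadruple point or a $[3,3]$-point.
\end{itemize}
Here an $[m,m]$-point is an $m$-tuple point with an infinitely near $m$-tuple point, and a singularity is essential if it is not simple.

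Borrelli \cite{B1} proved that, outside the standard case, $\varphi$ factors through a map of degree 2 onto a rational or ruled surface if and only if $S$ is the minimal model of a Du Val double plane. Together with Xiao's bounds on $\deg\varphi$ \cite{X2}, this settles the regular surfaces with $p_g>0$. It does not settle $p_g=0$, where a non-birational $\varphi$ was not known to factor through any map of degree 2.

For $p_g=0$ and $K_S^2\ge3$ the situation was as follows. Mendes Lopes \cite{ML} showed that $\deg\varphi\le5$. Mendes Lopes and Pardini showed that $\deg\varphi\in\{1,2,4\}$ if $\varphi$ is a morphism \cite{MP5}. This hypothesis holds for $K_S^2\ge5$, but it is not known for $K_S^2=3,4$. They also proved that degree 4 requires $K_S^2\le6$ \cite{MP1}, and that for $K_S^2=6$ it characterizes the Burniat surfaces \cite{MP2}. Zhang \cite{Z} and Shin \cite{Sh} extended this characterization to $K_S^2=5$ and $K_S^2=4$ when $\varphi$ is a morphism with smooth image.

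In this paper we remove the factorization hypothesis from Borrelli's theorem for regular surfaces.

\begin{theorem}\label{main}
Let $S$ be a smooth minimal surface of general type with $q(S)=0$ and $K_S^2\ge3$, without pencils of curves of genus 2. The following are equivalent:
\begin{itemize}
\item[$a)$] $\varphi$ is not birational;
\item[$b)$] $\varphi$ factors through a rational map of degree 2;
\item[$c)$] one of the following holds:
\begin{itemize}
\item[$i)$] $S$ is the smooth minimal model of a Du Val double plane;
\item[$ii)$] $p_g(S)=1$ and $\varphi$ has degree 2 onto a surface birational to a K3 surface;
\item[$iii)$] $p_g(S)=0$, $K_S^2=3$ and $\varphi$ has degree 2 onto an Enriques sextic.
\end{itemize}
\end{itemize}
\end{theorem}

The surfaces in $ii)$ are the Todorov surfaces \cite{Mo}. Theorem \ref{main} follows from the results just recalled and from the next one, which makes no assumption on the base locus of $|2K_S|$ or on the singularities of the image.

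\begin{theorem}\label{main2}
Let $S$ be a smooth minimal surface of general type with $p_g(S)=0$, $K_S^2\ge3$ and $\deg\varphi\ge3$. Then:
\begin{itemize}
\item[$a)$] $\varphi$ is a morphism of degree 4 onto a del Pezzo surface of degree $K_S^2\le6$ with at most rational double points;
\item[$b)$] $\varphi$ is Galois with group $\zz_2^2$;
\item[$c)$] the quotient of $S$ by at least one involution of this group is rational.
\end{itemize}
\end{theorem}

Part $a)$ gives a negative answer to Question 2 of \cite{MP4}, on the existence of bicanonical maps of degree 5. We also complete the answer to Question 4 there: for $K_S^2=5$, degree 4 occurs only for Burniat surfaces (Corollary \ref{burniat}).

Our main tool is a cubic form. Given a bicanonical form $\sigma$ and a rational 2-form $\omega$, the quotient $\omega^3/\sigma$ is again a 2-form, and we take its trace to the bicanonical image. On the forms $\omega$ of trace zero this cubic turns out to be very rigid.

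Section 1 contains the preliminaries. In \S2 we exclude bicanonical images of minimal degree, and in \S3 we exclude degree 3. This proves Theorem \ref{main2}, $a)$. Parts $b)$ and $c)$ are proved in \S4. In \S5 we deduce Theorem \ref{main} and two corollaries.

\section{Notation and set up}

We write $\equiv$ for linear equivalence. Until the end of \S4, $S$ is minimal of general type with $p_g(S)=0$ and $n:=K_S^2\ge3$. We denote by $K$ the class $K_S$ and also its pull back to any blow up of $S$. Thus $q(S)=0$, $H^1(mK)=0$ for all $m$, $h^0(2K)=n+1$ and $h^0(3K)=3n+1$. We use the following known facts.
\begin{itemize}
\item[(F1)] The image $\Sigma\subset\pp^n$ of $\varphi$ is a surface, and $S$ has no fibration in curves of genus 2 (\cite{X1}; see \cite[\S2]{MP4}). We set $d=\deg\varphi$ and $\Bbbk=\cc(\Sigma)$.
\item[(F2)] If $n\ge5$, then $|2K|$ is free. For $n\ge3$, $|3K|$ separates points and tangent vectors outside the $(-2)$-curves \cite{R}.
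\item[(F3)] If $|2K|$ is free, then $d\in\{1,2,4\}$, and $d=4$ implies $n\le6$ \cite{MP1,MP5}.
\item[(F4)] If $n=3$, then $S$ has no irregular \'etale cover \cite{MP6}.
\end{itemize}
We write $\Tr$ for the trace of rational 2-forms from $S$ to $\Sigma$. Recall that the trace under a proper generically finite morphism preserves regularity and commutes with residues along curves.

\subsection{Pencils and double covers.}
In this subsection $n\in\{3,4\}$. The first lemma is an application of Reider's method; compare \cite{W,La}.

\begin{lemma}\label{nodal}
No base point of $|2K|$ lies on a $(-2)$-curve.
\end{lemma}
\begin{proof}
Let $Z$ be the fundamental cycle over a singular point of the canonical model. Since $\calO_Z(2K)\cong\calO_Z$, it suffices to show that $H^1(2K-Z)=0$. Otherwise there is a non-split extension $0\to\calO_S\to\mathcal E\to\calO_S(K-Z)\to0$, with $c_1^2=n-2>0=c_2$. Bogomolov's theorem gives a subsheaf $\calO_S(A)\subset\mathcal E$ such that $E:=K-Z-A$ satisfies $AE\le0$ and $KA>KE$.

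As $KA>0$, the map $\calO_S(A)\to\calO_S(K-Z)$ is non-zero. So $E$ is effective, and $E\ne0$ because the extension does not split. We have $KE\le1$ and $KE\le E^2+ZE$. If $KE=0$, then $E^2<0$ and $ZE\le0$, a contradiction. If $KE=1$, the index theorem gives $1\le(E+\frac12Z)^2+\frac12\le\frac13+\frac12$, again a contradiction.
\end{proof}

\begin{lemma}\label{pencil}
Let $F\subset S$ be an irreducible curve moving in a pencil. Then $KF\ge3$, and $KF=3$ implies $F^2=1$.
\end{lemma}
\begin{proof}
We have $0\le F^2\le(KF)^2/n$, and $F^2+KF$ is even. So $KF\le2$ forces $KF=2$ and $F^2=0$, against (F1). If $KF=3$ and $F^2\ne1$, then $n=3$ and $F\equiv K+\eta$ with $\eta\ne0$ torsion. Since $h^0(K+\eta)\ge2$ we get $h^1(-\eta)>0$, against (F4).
\end{proof}

In particular, a pencil $|F|$ without fixed part and with $KF\le5$ has irreducible general member. The next lemma is a form of the argument of de Franchis used in \cite{ML,MP2}.

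\begin{lemma}\label{double}
Let $2L\equiv B$, where $B$ is reduced or zero and $KL\le1$. Then $h^1(K+L)\le1$. If moreover $KL=0$ and $h^0(K+L)\ge2$, then $n=4$ and $\zz_2^3\subset\Pic(S)$.
\end{lemma}
\begin{proof}
We may assume $L\not\equiv0$. A smooth model $Y$ of the double cover given by $2L\equiv B$ has $q(Y)\ge h^1(-L)=h^1(K+L)$. The 1-forms of $Y$ are anti-invariant, so their wedge products are invariant and vanish. Hence, if $q(Y)>0$, the Albanese map is a fibration over a curve of genus $q(Y)$, on which the involution acts with quotient $\pp^1$. A general fibre maps birationally to a curve moving in a pencil of $S$, so it has genus $g\ge3$ by Lemma \ref{pencil}. If $q(Y)\ge2$, Arakelov's inequality and the index theorem give
\[
16\le8(g-1)(q(Y)-1)\le\operatorname{vol}(K_Y)\le2\operatorname{vol}(K+L)\le 2(n+1)^2/n<16 .
\]
This proves the first claim.

Under the additional hypotheses, Riemann--Roch gives $h^1(K+L)\ge1-\frac12L^2$. So $L^2=0$, $B=0$, and $Y\to S$ is \'etale with $q(Y)=1$. Thus $n=4$ by (F4). The induced fibration $S\to\pp^1$ has four fibres divisible by 2, and the differences of their halves generate a group $\zz_2^3$.
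\end{proof}

\subsection{Del Pezzo surfaces.}\label{dp}
Let $X$ be a projective surface with rational double points and $L$ a Weil divisor on it. On the minimal resolution, the pull back of $\calO_X(L)$ modulo torsion is a line bundle $\lambda$ with direct image $\calO_X(L)$ and no higher direct images \cite{AV}. Since $\lambda^2\le L^2$, we get
\begin{equation}\label{rr}
\chi(L)=\chi(\lambda)\le\chi(\calO_X)+\tfrac12L(L-K_X).
\end{equation}

We call $X$ a \emph{del Pezzo surface} if $H=-K_X$ is ample, and then we set $\deg L=HL$. We refer to \cite[Chapters 8, 9]{D} for these surfaces. If $\deg L=0$ and $\chi(L)=0$, then $\lambda$ is a \emph{root}, that is $H\lambda=0$ and $\lambda^2=-2$. In particular $L^2\ge-2$. We shall often use that a non-zero section of a line bundle of degree 0 on the smooth locus $X^\circ$ vanishes nowhere.

A connected \'etale cover of $X^\circ$ of degree $m$ extends to a del Pezzo surface of degree $mH^2\le9$. Let $H^2\ge3$. Then either $m\le2$, or the cover is $\pp^2$ and $X=\pp^2/\zz_3$ is the cubic $xyz=w^3$. So, apart from this cubic, there is a maximal such cover $\nu:\hat X\to X$, and $\deg\nu\le2$. The open set $\hat X^\circ:=\nu^{-1}(X^\circ)$ has no non-trivial finite \'etale cover. Hence $\Cl(\hat X)$ is torsion free, and the torsion subgroup of $\Cl(X)$ has order at most 2.

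\section{Proof of Theorem \ref{main2}: part I}

From now on we assume $d\ge3$. The aim of this section is the following.

\begin{proposition}\label{notminimal}
The surface $\Sigma$ has degree at least $n$.
\end{proposition}

Assume that $\deg\Sigma=n-1$. By (F2) and (F3) we have $n\le4$. So $\Sigma$ is a quadric in $\pp^3$ or a cubic scroll in $\pp^4$, possibly a cone.

\begin{lemma}
The surface $\Sigma$ is a smooth quadric.
\end{lemma}
\begin{proof}
Suppose not, and let $|F|$ be the moving part of the pull back of the ruling. Then $2K\equiv2F+G$ with $G\ge0$. Write $G=2G_1+B$ with $B$ reduced or zero, and set $L=K-F-G_1$. Then $2L\equiv B$ and $h^0(K+L)\ge h^0(F)\ge2$.

If $\Sigma$ is a quadric cone, then $KF=3$ and $KL=0$, against Lemma \ref{double}. If $\Sigma$ is a cubic cone, then $2K-3F$ is effective, against Lemma \ref{pencil}.

Let $\Sigma$ be a smooth cubic scroll, so that $d\le5$, and set $N=2K-F$. Then $h^0(N)\ge3$ and $H^0(2K)=H^0(F)\cdot H^0(N)$. For a $(-2)$-curve $\theta$, Lemma \ref{nodal} gives $0\le N\theta=-F\theta\le0$, so $N\theta=G\theta=0$. Hence either $KF=3$ and $F^2=1$, or $KF=4$ and $G=0$. In both cases $\chi(N)=1$, so $h^1(N)\ge2$.

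If $KG_1=0$, then $H^1(\calO_{G_1}(N))=H^1(\calO_{G_1})=0$. This gives $h^1(K+L)=h^1(N-G_1)\ge2$, against Lemma \ref{double}. Therefore $KG_1=1$, $KF=3$ and $KL=0$, and $\Pic(S)$ contains seven elements $\tau$ of order 2.

Choose $C_\tau\in|K+\tau|$ and a general $F$, which is smooth of genus 3. Since $F$ is nef and big, the torsion of $\Pic(S)$ injects into $\Pic(F)$. So the divisors $2C_\tau|_F$ are seven distinct members of the pencil cut by $|2K|$ on $F$. The moving part of this pencil has degree $d$ and the fixed part has degree $6-d$. The fixed part is the common part of any two members, so it is divisible by 2 and $d=4$. The seven members then contribute at least 14 to the ramification of a map $F\to\pp^1$ of degree 4. But the ramification divisor has degree 12.
\end{proof}

So $n=3$ and $\Sigma=\pp^1\times\pp^1$. Let $|F_1|$, $|F_2|$ be the pencils induced by the rulings. By Lemmas \ref{nodal} and \ref{pencil},
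\[
2K\equiv F_1+F_2,\qquad KF_i=3,\qquad F_i^2=1,\qquad F_1F_2=5 .
\]
The pencil $|F_i|$ has one simple base point $p_i$, and $p_i$ is not on a $(-2)$-curve.

\textbf{Notation.} Choose bases $s_0,s_1$ and $t_0,t_1$ of the two pencils, and set
\[
x=s_1/s_0,\qquad y=t_1/t_0,\qquad \sigma=s_0t_0\in H^0(2K).
\]
We regard a polynomial of degree $\le1$ in $x$ as a linear form in $\bx=(1,x)\in\cc^2$, and similarly for $y$. Let $\calU\subset H^0(K+F_1)$ be the space of sections vanishing at $p_1$, and let $\calV\subset H^0(K+F_2)$ be the space of sections vanishing at $p_2$. Both have dimension 2. We view their elements as 2-forms with a pole along $s_0=0$, respectively $t_0=0$. For rational 2-forms $\omega_i$ define $T(\omega_1,\omega_2,\omega_3)\in\Bbbk$ by
\[
\Tr(\omega_1\omega_2\omega_3/\sigma)=T(\omega_1,\omega_2,\omega_3)\,dx\wedge dy .
\]
Let $S'$ be the blow up of the set $\{p_1,p_2\}$, with exceptional divisor $e$. Then $(x,y)$ is a morphism on $S'$. Let $f_1$, $f_2$ be the fibres $x=\infty$, $y=\infty$. For $U\in\calU$ and $V\in\calV$ we have, on $S'$,
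\begin{equation}\label{divs}
\dv U\ge e-f_1,\qquad\dv V\ge e-f_2 .
\end{equation}
In particular $\Tr U=\Tr V=0$. Near the exceptional curve $e_1$ over $p_1$ we use the coordinates $s_0,x$. For $\omega\in\calU\oplus\calV$ we define the leading coefficient $z(\omega)$ by
\[
\omega=(z(\omega)+O(s_0))\,s_0\,ds_0\wedge dx .
\]

\begin{lemma}\label{glue}
Let $F\in|F_1|$ and $F'\in|F_2|$ be general. Restriction embeds $\calU$ in $H^0(K|_F)$ and $\calV$ in $H^0(K|_{F'})$. If $U|_F+V|_{F'}$ vanishes at the five points of $F\cap F'$, then $U=V=0$.
\end{lemma}
\begin{proof}
The first claim follows from $H^0(K+F_1)\cong H^0(K_F)$ and $K|_F\equiv K_F-p_1$. The curves $F$, $F'$ meet transversally, so $U|_F$ and $-V|_{F'}$ glue to a section of $K|_{F+F'}$. This section is zero, since $H^0(K)=H^1(-K)=0$.
\end{proof}

Whether or not $p_1=p_2$, we shall arrive at the following equations.

\begin{lemma}\label{algebra}
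Let $A_\bx(U,U',V)$ and $B(U,V,V')$ be trilinear forms, symmetric in $U,U'\in\calU$ and in $V,V'\in\calV$ respectively. Let $U_0\in\calU$, $v\in\calV^*$, $p_\bx\in\calU^*$ and $P\bx\in\calV$. Assume that $A_\bx$, $p_\bx$, $P\bx$ are linear in $\bx$ and that
\begin{align}
A_\bx(U,U',P\bx)&=p_\bx(U)p_\bx(U'),\label{E1}\\
A_\bx(U_0,U,V)+B(U,P\bx,V)&=p_\bx(U)v(V),\label{E2}\\
B(U_0,V,V')&=v(V)v(V').\label{E3}
\end{align}
Then $a=v(P\bx)$ and $b=p_\bx(U_0)$ satisfy
\begin{equation}\label{E4}
B(U,P\bx,P\bx)=(a-b)p_\bx(U),\qquad a^2-ab+b^2=0 .
\end{equation}
Hence $a=\zeta b$, where $\zeta$ is a primitive sixth root of unity.
\end{lemma}
\begin{proof}
Put $V=P\bx$ in \eqref{E2} and use \eqref{E1}. Then put $U=U_0$ and use \eqref{E3}.
\end{proof}

\subsection*{Case A). $p_1=p_2$.}
Here $d=4$ and $\dv\sigma=f_1+f_2+4e$. We choose the bases so that $x=y$ on $e$. Both $z(U)$ and $z(V)$ are polynomials of degree $\le1$. We write the first in the variable $x$ and the second in the variable $y$, say $z(U)=p_\bx(U)$ and $z(V)=p'_\by(V)$.

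Take $i$ of the forms $\omega_1,\omega_2,\omega_3$ in $\calU$ and the other $j=3-i$ in $\calV$. By \eqref{divs}, the polar divisor of $\omega_1\omega_2\omega_3/\sigma$ is at most $(i+1)f_1+(j+1)f_2+e$. So $(x-y)T$ is a polynomial of bidegree at most $(i,j)$. Taking residues along $e$, we find a constant $\kappa_0\ne0$ such that
\[
T(\omega_1,\omega_2,\omega_3)=\frac{\kappa_0\,z(\omega_1)z(\omega_2)z(\omega_3)}{x-y}+T'(\omega_1,\omega_2,\omega_3),
\]
where $T'$ has bidegree at most $(i-1,j-1)$. Thus $T'$ vanishes on $\calU^3$ and on $\calV^3$. Its two mixed components $A_\bx(U,U',V)$ and $B_\by(U,V,V')$ are linear in $\bx$ and in $\by$.

The forms in $\calU$, $y\calU$, $\calV$, $x\calV$ give sections of $K+F_1+F_2\equiv3K$ vanishing doubly at $p_1$. By (F2) such sections form a space of dimension 7. So there is a non-zero element $\xi=P'\by+P\bx$ of $(\calU\oplus\calV)\otimes\Bbbk$ which is zero as a 2-form on $S$, where $P':\cc^2\to\calU$ and $P:\cc^2\to\calV$ are linear.

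The polynomial $z(\xi)=p_\bx(P'\by)+p'_\by(P\bx)$ vanishes for $x=y$, so $z(\xi)=\kappa(x-y)$. For a general value of $(x,y)$, the form $P'\by+P\bx$ vanishes at the four points of $F\cap F'$ other than $p_1$. Its value at $p_1$, in the sense of Lemma \ref{glue}, is $z(\xi)$. Hence $\kappa\ne0$.

Now $T(\xi,\cdot,\cdot)=0$ gives $T'(\xi,\omega,\omega')=-\kappa_0\kappa\,z(\omega)z(\omega')$. After rescaling $T'$, these are the equations \eqref{E1}--\eqref{E3} for every $\by$, with $B=B_\by$, $U_0=P'\by$ and $v=p'_\by$. So $a=\zeta b$, while $a+b=\kappa(x-y)$ is a non-degenerate bilinear form in $\bx,\by$. It follows that $P$, $P'$, $p$, $p'$ are isomorphisms.

Identify $\calV$ and $\calU$ with $\cc^2$ by means of $P$ and $P'$, and write $\la U,V\ra=p_V(U)$. By \eqref{E4},
\[
B_\by(U,\bx,\bx)=(\zeta-1)\la\by,\bx\ra\la U,\bx\ra .
\]
So $B_\by(U,\bx,V)$ is symmetric in $\by$ and $U$, and so is $A_\bx(\by,U,V)$. By \eqref{E2} the same holds for $\zeta\la U,\bx\ra\la\by,V\ra$. This is impossible for a non-degenerate pairing.

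\subsection*{Case B). $p_1\ne p_2$.}
Here $d=5$, $e=e_1+e_2$ and $\dv\sigma=f_1+f_2+3e$. The curve $e_1$ maps isomorphically onto a line $y=y^*$, and $e_2$ onto a line $x=x^*$. We choose the bases so that $x^*$, $y^*$ are finite. Now $z(U)=p_\bx(U)$ is linear in $\bx$, while $z(V)=v(V)$ is constant.

By \eqref{divs}, $T$ itself has bidegree at most $(i-1,j-1)$ on $\calU^i\times\calV^j$. So it vanishes on $\calU^3$ and $\calV^3$, and it has mixed components $A_\bx(U,U',V)$ and $B_\by(U,V,V')$.

For general $(x,y)$, let $l_1(\omega),\dots,l_5(\omega)$ be the values of $\omega/(dx\wedge dy)$ at the five points of the fibre. By Lemma \ref{glue}, they identify $\calU\oplus\calV$ with the hyperplane $\sum l_i=0$ of $\cc^5$. The cubic form associated with $T$ is
\begin{equation}\label{sylv}
3A_\bx(U,U,V)+3B_\by(U,V,V)=\sum_{i=1}^5\rho_i\,l_i^3,
\end{equation}
where the $\rho_i\ne0$ are the values of $(dx\wedge dy)^2/\sigma$.

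\emph{Step 1: equations \eqref{E1}--\eqref{E3} hold with $B=B_{\by^*}$.}
By (F2), the sections of $3K$ vanishing at $p_1$ and $p_2$ form a space of dimension 8. By Lemma \ref{glue} this space is $\calU\oplus y\calU\oplus\calV\oplus x\calV$. Take $\eta\in H^0(K+F_1)$ with $\eta(p_1)\ne0$. Then $(y-y^*)\eta$ lies in that space. Modifying $\eta$ by an element of $\calU$, we get
\begin{equation}\label{rel}
(y-y^*)\eta=U_0+P\bx
\end{equation}
with $U_0\in\calU$ and $P:\cc^2\to\calV$ linear.

For $\omega,\omega'\in\calU\oplus\calV$, the only pole of $\eta\omega\omega'/\sigma$ outside $f_1+f_2$ is an at most simple pole along $e_1$. Its residue is a fixed non-zero multiple of $z(\omega)z(\omega')dx$. So, after rescaling $\eta$, we have $T(U_0+P\bx,\omega,\omega')=z(\omega)z(\omega')$ on $y=y^*$, as required.

Exchanging the pencils gives symmetric equations, with maps $P':\cc^2\to\calU$ and $p':\cc^2\to\calV^*$ in place of $P$ and $p$. The next steps also apply to both pencils.

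\emph{Step 2: $P$ is an isomorphism.}
Otherwise \eqref{rel} reads $t_*\eta-t_0U_0=sV$ in $H^0(3K)$, where $t_*=t_1-y^*t_0$, $V\in\calV$, and $s$ defines a curve $F\in|F_1|$. The only common zero of $t_0,t_*$ is $p_2$. There they are local coordinates, and $V$ lies in the ideal they generate. It follows that $\eta|_F=ht_0$ for a section $h$ of $\calO_F(K+F_1-F_2)=\calO_F(2F_1-K)$, and $h(p_1)\ne0$.

Write $F=D+D'$, where $D'$ is the largest subdivisor on which $h$ vanishes. Then $(2F_1-K-D')D\ge0$. As $p_1\in D$ and $p_1\notin D'$, we have $KD\ge1$, $F_1D=1$ and $DD'=1-D^2$. Hence $D^2\ge KD-1$, and $D^2\ge KD$ by parity. The index theorem for $F_1$ gives $D^2\le1$. So $D^2=KD=1$, which contradicts the index theorem for $K$.

\emph{Step 3: for general $\bx$ the map $V\mapsto A_\bx(\cdot,\cdot,V)$ is injective.}
Let $F\in|F_1|$ correspond to $\bx$, and let $Q\in\Sym^2\calU$ satisfy $A_\bx(Q,\cdot)=0$. For general $y$, the values of $Q/\sigma$ at the five points of the fibre form a vector orthogonal to the hyperplane $\sum l_i=0$. So they are equal, that is $(Q/\sigma)|_F\in\cc(y)$.

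If the claim failed, there would be two independent such elements $Q_1,Q_2$. Then $Q_1/Q_2$ would have degree divisible by 5 on $F$. But it is a function of degree 1 or 2 of the ratio of two elements of $\calU$, and this ratio has degree 2 or 3 on $F$.

\emph{Step 4: $p$ and $p'$ are isomorphisms.}
Identify $\calV$ and $\calU$ with $\cc^2$ by means of $P$ and $P'$. Write $\la U,V\ra=p_V(U)$ and $\la U,V\ra'=p'_U(V)$, and let $[\,,]$ be the determinant. By \eqref{E1} and Step 3 both pairings are non-zero, and
\begin{equation}\label{E5}
A_\bx(U,U,V)=\la U,\bx\ra\la U,V\ra+[\bx,V]\,\alpha(U,U)
\end{equation}
for a symmetric bilinear form $\alpha$. Lemma \ref{algebra} gives $v=\zeta\la U_0,\cdot\ra$ and
\begin{equation}\label{E6}
B_{\by^*}(U,V,V)=\la U,V\ra\,m(V),\qquad A_{\bx^*}(U,U,V)=\la U,V\ra'\,m'(U),
\end{equation}
where $m=(\zeta-1)\la U_0,\cdot\ra$ and $m'$ are linear forms.

If $A_{\bx^*}=0$, then $A_\bx=[\bx^*,\bx]A^0$ for a fixed $A^0$. Since the right side of \eqref{E1} is a square for $U=U'$, we get $A^0(\cdot,\cdot,\bx^*)=0$, against Step 3. So $m'\ne0$, and likewise $m\ne0$.

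Suppose that $\la U,V\ra=u(U)w(V)$ has rank one. Then $u(U_0)\ne0$ and $v$ is a multiple of $w$. The part of \eqref{E2} which is antisymmetric in $\bx,V$ gives $\alpha(U_0,\cdot)=0$. Since $\alpha\ne0$ by Step 3, we have $\alpha=u_1^2$ with $u_1$ independent of $u$. By \eqref{E6} the quadratic form
\[
w(\bx^*)w(V)\,u^2+[\bx^*,V]\,u_1^2
\]
is divisible by $m'$ for every $V$. This forces $w(\bx^*)=0$, and then $\la U,V\ra'$ is a multiple of $u_1(U)w(V)$.

So both pairings have rank one, with the same kernel in $\calV$ and different kernels in $\calU$. The same argument with the pencils exchanged shows that they have the same kernel in $\calU$, a contradiction.

\emph{Step 5: conclusion.}
Putting $V=\bx^*$ in \eqref{E6} and using \eqref{E1}, we get $\la U,\bx^*\ra'm'(U)=\la U,\bx^*\ra^2$. So $\la\cdot,\bx^*\ra'$ and $m'$ are multiples of $\la\cdot,\bx^*\ra$. Similarly $\la\by^*,\cdot\ra'$ and $m$ are multiples of $\la\by^*,\cdot\ra$.

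Write $\la U,V\ra'=\la U,\tau V\ra$ with $\tau\in GL(\calV)$. Then $\tau$ preserves the lines $\cc\bx^*$ and $\ker\la\by^*,\cdot\ra$. The group $G$ of elements of $GL(\calV)$ which commute with $\tau$ and preserve these lines has dimension at least 2. Indeed this is clear if $\tau$ is a scalar, and otherwise $G$ contains the invertible polynomials in $\tau$.

Let $G$ act on $\calU$ by the contragredient action. It preserves both pairings and the lines $\cc\bx^*$, $\cc\by^*$. The tensor $A$ is determined by \eqref{E5} and \eqref{E6}, and these conditions are $G$-invariant. So $A$ is invariant, and so is $B$. Thus $G$ acts on the family of cubic surfaces \eqref{sylv}. (Rescaling $\bx,\by$ amounts to rescaling $U,V$ and the equation.)

As in Sylvester's pentahedral theorem, the cubic \eqref{sylv} determines the planes $l_i=0$. In fact its polar quadric $\sum\rho_il_i(\omega)l_i^2$ at a point $\omega$ has rank $\le2$ exactly when three of the $l_i$ vanish at $\omega$. The planes $l_i=0$ are the only planes containing six of these ten points.

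Therefore $S$ is birational to the variety of pairs consisting of a general point of $\Sigma$ and one of the five planes. So $G$ acts birationally on $S$, and it acts on $\Sigma$ through an infinite group. This is absurd, since $S$ is of general type. Proposition \ref{notminimal} is proved.\qed

\section{Proof of Theorem \ref{main2}: part II}

Let $S'\to S$ be the minimal sequence of blow ups on which $\varphi$ becomes a morphism, still denoted by $\varphi$. Let $H$ be the hyperplane class of $\Sigma$, and set $M=\varphi^*H$ and $e=K_{S'}-K$.

\begin{proposition}\label{reduction}
The image $\Sigma$ is a del Pezzo surface of degree $n$, with $H=-K_\Sigma$. Moreover either $d=4$ and $|2K|$ is free, or $d=3$, $n\le4$ and the base locus of $|2K|$ consists of $n$ simple points, possibly infinitely near. In both cases
\begin{equation}\label{basic}
2K\equiv M+e,\qquad3K\equiv K_{S'}+M .
\end{equation}
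\end{proposition}
\begin{proof}
A non-degenerate surface of degree $n$ in $\pp^n$ is a projection of a surface of degree $n$ in $\pp^{n+1}$, an elliptic cone, or an anticanonical del Pezzo surface \cite{N}. The first two cases cannot occur for $\Sigma$, since $h^0(2K)=n+1$ and $q(S)=0$. By (F2) and (F3) we may now assume that $|2K|$ is not free and that $n\le4$.

By Proposition \ref{notminimal}, the fixed part $Z$ of $|2K|$ satisfies $3n\le(2K-Z)^2\le2K(2K-Z)$. So $KZ\le2$ and $Z^2\ge4KZ-4$. The index theorem and parity exclude $KZ=1,2$, hence $Z=0$ by Lemma \ref{nodal}. If $m_i$ are the multiplicities of the base points, then $4n-\sum m_i^2=d\deg\Sigma$. So $d=3$, and it remains to exclude two cases with $n=4$:
\begin{itemize}
\item[$i)$] $\deg\Sigma=5$ and there is one simple base point;
\item[$ii)$] $\deg\Sigma=4$ and there is one double base point.
\end{itemize}

Let $\Gamma$ be a general hyperplane section of the normalization $\bar\Sigma$ of $\Sigma$, and let $C\subset S'$ be its preimage. Let $W$ be the kernel of the trace $\varphi_*(K_{S'}|_C)\to K_{\bar\Sigma}|_\Gamma$. By the theory of triple covers \cite{Mi,CE},
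\[
\Sym^2W\cong\varphi_*(2K_{S'}|_C),\qquad\deg W=\tfrac12(K_{S'}M+K_{\bar\Sigma}\Gamma).
\]
In case $i)$, $K_{S'}M=9$ and $g(\Gamma)\le2$ by Castelnuovo's bound. In case $ii)$, $K_{S'}M=10$ and $g(\Gamma)=1$. In both cases $\deg W\le3<H^2$. The bicanonical forms give a non-zero map $\calO_\Gamma(H)\to\Sym^2W$. Its discriminant is a section of $(\det W)^2(-2H)$, so it vanishes. Hence the map factors through $A^{\otimes2}$ for a line subbundle $A\subset W$.

In case $i)$ we get $\deg A\ge3$, so $h^0(K_{S'}|_C)\ge h^0(A)\ge2$. But $h^0(K_{S'}|_C)=h^1(M)=1$.

In case $ii)$, the vanishing of the discriminant says that a non-zero bicanonical form can be written as $\sigma=g\omega^2$, with $g\in\Bbbk$ and $\omega$ a rational 2-form. Let $\Gamma_\sigma$ be the corresponding hyperplane section on the minimal resolution $\tilde\Sigma$. On a blow up of $S'$ dominating $\tilde\Sigma$, the divisor $\dv\sigma-\varphi^*\Gamma_\sigma$ is even. Hence $\varphi^*(\Gamma_\sigma-\dv g)$ is even, and so is $\Gamma_\sigma-\dv g$, because $d$ is odd. Then $K_{\tilde\Sigma}$ is divisible by 2, which is false since $\tilde\Sigma$ contains $(-1)$-curves.
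\end{proof}

\begin{lemma}\label{3A2}
The surface $\Sigma$ is not the cubic $xyz=w^3$.
\end{lemma}
\begin{proof}
Suppose that it is, and let first $d=4$. The canonical model $X$ of $S$ is finite over $\Sigma=\pp^2/\zz_3$. The normalization $Y$ of $X\times_\Sigma\pp^2$ is an irreducible cyclic triple cover of $X$, \'etale outside a finite set. So $Y$ has rational double points, and $\chi(\calO_Y)\le3$ by \eqref{rr}. If $h$ is the pull back to $Y$ of a line, then $h^2=4$ and $2K_Y\equiv3h$. Kawamata--Viehweg vanishing gives $6\le h^0(2h)=\chi(\calO_Y)+2\le5$, a contradiction.

Let now $d=3$, and let $D_x,D_y,D_z\in|2K|$ be the divisors of $x,y,z$ on $S$. At a base point $p$ the base ideal has the form $(u,v^{k_p})$ in local coordinates, and $\sum k_p=3$. The last exceptional curve over $p$ maps isomorphically onto one of the three lines of $\Sigma$, namely $\ell_x=\{x=w=0\}$, $\ell_y$ or $\ell_z$. We say that $p$ lies over that line. If $p$ lies over $\ell_x$, then $y,z$ generate the base ideal at $p$. In that case $(D_yD_z)_p=k_p$ and at least one of $D_y,D_z$ is smooth at $p$.

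Let $R_{yz}$ be the sum of the curves which have multiplicity $1$ modulo $3$ in $D_y$ and are not contained in $D_z$. They have multiplicity $2$ modulo $3$ in $D_x$. So $R_{yz}$ meets $D_z$ only at base points, and the local intersection numbers $r_{yz}(p)$ add up to the even number $2KR_{yz}$. Moreover:
\begin{itemize}
\item[-] $r_{yz}(p)=k_p$ if $p$ lies over $\ell_x$ and $D_y$ is smooth at $p$;
\item[-] $r_{yz}(p)=0$ if $p$ lies over $\ell_z$, or if $p$ lies over $\ell_y$ and $k_p=1$.
\end{itemize}
The same holds for all permutations of $x,y,z$.

If there is one base point, we may assume that it lies over $\ell_x$ and that $D_y$ is smooth there. Then $\sum r_{yz}=3$. If there are three, we may assume that an odd number of them lie over $\ell_x$, and again $\sum r_{yz}$ is odd.

So there are two base points $p,p'$, with $k_p=1$ and $k_{p'}=2$. Say $p$ lies over $\ell_x$. Then $r_{yz}(p')$ and $r_{zy}(p')$ are both odd, which forces $p'$ to lie over $\ell_x$. But then one of them equals 2.
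\end{proof}

Hence we have the cover $\nu:\hat\Sigma\to\Sigma$ of \S\ref{dp}, of degree at most 2. Define
\[
\calG=\ker\bigl(\varphi_*\calO_{S'}(K)\subset\varphi_*\omega_{S'}\xrightarrow{\ \Tr\ }\omega_\Sigma\bigr),
\]
a sheaf of rank $d-1$. By \eqref{basic}, multiplication and trace give a cubic form
\[
c:\Sym^3\calG\to\varphi_*\calO_{S'}(3K)=\varphi_*\omega_{S'}\otimes\calO_\Sigma(H)\to\omega_\Sigma(H)=\calO_\Sigma .
\]
In what follows $\Gamma\in|H|$ is general, so it is an elliptic curve contained in $\Sigma^\circ$, and $C=\varphi^{-1}(\Gamma)$.

\begin{lemma}\label{G}
The sheaf $\calG$ is reflexive, $\calG|_\Gamma$ is semistable of degree 0, and $H^i(\calG)=0$ for all $i$.
\end{lemma}
\begin{proof}
We have $H^1(e+M)=H^1(2K)=0$, and $H^2(e+jM)=0$ for $j\ge0$. The Koszul complex of three sections of $M$ without common zeros then gives, by induction, $H^1(e+jM)=0$ for all $j\ge1$. Hence $R^1\varphi_*\calO(e)=0$. By duality $\varphi_*\calO(K)=\mathcal Hom(\varphi_*\calO(e),\omega_\Sigma)$ is reflexive, and so is $\calG$.

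Since $H^1(K-M)$ is dual to $H^1(e+M)=0$, we have $H^0(K|_C)=0$. So $\calG|_\Gamma$ has no subsheaf of positive degree. By \eqref{basic}, $\deg\varphi_*(K|_C)=\chi(K|_C)=-n=\deg\omega_\Sigma|_\Gamma$, so $\deg\calG|_\Gamma\ge0$. This proves the second claim.

Finally, $H^0(\calG)=H^1(\calG)=0$ because $H^0(K)=H^1(K)=H^0(\omega_\Sigma)=0$. The dual of $H^2(\calG)$ is $\operatorname{Hom}(\calG,\omega_\Sigma)$, which vanishes by semistability.
\end{proof}

\begin{lemma}\label{cubic}
\begin{itemize}
\item[$a)$] We have $c(s)=0$ for every $s\in H^0(\hat\Sigma^\circ,\nu^*\calG)$. In particular $\nu^*\calG$ is not trivial on $\hat\Sigma^\circ$.
\item[$b)$] On a general fibre of $\calG$ the hypersurface $c=0$ in $\pp^{d-2}$ is singular, and it has only ordinary double points.
\item[$c)$] If a rational section $s$ of $\calG$ gives a singular point of $c=0$, then $s^2/\sigma\in\Bbbk$ for $0\ne\sigma\in H^0(2K)$.
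\end{itemize}
\end{lemma}
\begin{proof}
A general fibre of $\calG$ is the hyperplane $\sum l_i=0$ of $\cc^d$, and there $c=\sum\rho_il_i^3$. Up to a common factor, the $\rho_i\ne0$ are the values of $1/\sigma$. So $c\ne0$. A point $(s_i)$ is singular if and only if $\rho_is_i^2$ is independent of $i$, which gives $c)$. At such a point the Hessian is a non-zero multiple of $\sum l_i^2/s_i$. Its kernel on the hyperplane is spanned by $(s_i)$, so the point is an ordinary double point.

Since $H^0(\Sigma^\circ,\calG)=0$, a section $s$ as in $a)$ is zero if $\deg\nu=1$ and anti-invariant if $\deg\nu=2$. The function $c(s)$ is then constant and anti-invariant, so it is zero.

Suppose that the general cubic is smooth. The discriminant is a non-zero section of a power of $\det\calG$, which has degree 0. So all the cubics over $\Sigma^\circ$ are smooth. They are also isomorphic, because for $d=4$ the $j$-invariant is a regular function on $\Sigma^\circ$. A smooth binary or ternary cubic form has finite stabilizer in the general linear group. So the frames in which $c$ takes a fixed expression form a finite \'etale cover of $\Sigma^\circ$, on which $\calG$ becomes trivial. This contradicts $a)$.
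\end{proof}

We say that a divisor on $S'$ is \emph{contracted} if $\varphi$ maps its support to a finite set.

\begin{lemma}\label{h1}
Let $d=3$. Every effective contracted divisor $\Delta$ satisfies $h^1(\calO_\Delta)\le K\Delta$.
\end{lemma}
\begin{proof}
Let $\Delta\ne0$ and $k=K\Delta$, so that $e\Delta=2k$ and $K_{S'}\Delta=3k$. We first show that $\Delta^2<-k$. This is clear if $k=0$. Otherwise write $\Delta\equiv\Delta_0-\sum_{i=1}^n\mu_iE_i$, where $\Delta_0$ is pulled back from $S$ and the $E_i$ are the total transforms of the exceptional curves. Then $\sum\mu_i=2k$ and $\Delta_0^2\le k^2/n\le\frac14\sum\mu_i^2$. So $\Delta^2\le-\frac34\sum\mu_i^2\le-\frac32k$. By adjunction it follows that $p_a(\Delta)\le k$, which proves the lemma when $h^0(\calO_\Delta)=1$.

If $h^0(\calO_\Delta)>1$, there is a non-zero section of $\calO_\Delta$ vanishing on some component. Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_2$ is the largest subdivisor on which it vanishes. The section embeds $\calO_{\Delta_1}$ in $\calO_{\Delta_1}(-\Delta_2)$ with finite cokernel. Hence $h^1(\calO_\Delta)\le h^1(\calO_{\Delta_1})+h^1(\calO_{\Delta_2})$, and we conclude by induction.
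\end{proof}

\begin{proposition}\label{not3}
The degree $d$ is not 3.
\end{proposition}
\begin{proof}
Let $d=3$. By Lemma \ref{cubic} the binary cubic $c$ has a simple root and a double root. They define saturated subsheaves $\calO(L)$ and $\calO(L')$ of $\calG$. In codimension one, $c$ factors through a non-zero map $(\calG/\calO(L'))^{\otimes2}\otimes(\calG/\calO(L))\to\calO_\Sigma$. Both quotients have degree $\ge0$ by semistability, so both have degree 0. It follows that
\[
\calG=\calO(L)\oplus\calO(L'),\qquad\deg L=0,\qquad L'\equiv-2L .
\]
We shall prove that $L^2\ge0$. Then $L$ is torsion by the index theorem, so $\nu^*\calG$ is trivial, against Lemma \ref{cubic}, $a)$.

Let $s:\varphi^*\calO(-2L)\to\calO(K)$ be the natural map. By Lemma \ref{cubic}, $c)$, there is a Weil divisor $\Lambda\equiv H+4L$ such that, up to contracted curves,
\begin{equation}\label{square}
2\dv(s)=e+\varphi^*\Lambda .
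\end{equation}
Restrict to $C\to\Gamma$. Let $t\in\Gamma$ be a point where $\Lambda$ has multiplicity $\mu>0$. At the points over $t$, let $r_j$ be the ramification indices, $\epsilon_j$ the multiplicities of $e$ and $o_j$ the orders of $s$. Then $2o_j=\epsilon_j+\mu r_j$. Since $\calO(-2L)$ is saturated in $\varphi_*\calO(K)$, we have $o_j<r_j$ for some $j$. Hence $\mu=1$, and $(r_j,\epsilon_j,o_j)$ is $(2,0,1)$ or $(3,1,2)$.

Locally over $t$, adjunction turns $s$ into a 1-form on $C$ of trace zero, with orders $o_j+\epsilon_j$. In the first case this form has order exactly 1 at the double point and vanishes at the other point. Its trace is then non-zero at $t$, a contradiction. So $t$ is totally ramified, and $e$ has multiplicity 1 over it.

Since $\deg\Lambda=n=eC$, we conclude that $\varphi^*\Lambda=3e$ on $C$, and hence on $S'$ up to contracted curves. By \eqref{square}, $\dv(s)=2e$ in the same sense. Therefore $\varphi_*e=\Lambda$ and $2\varphi_*K\equiv4H+4L$. Moreover $K_{S'}=K+e$ agrees, up to contracted curves, with the pull back of $\Lambda-2L$. So for suitable representatives
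\[
K_{S'}+Z=\varphi^*A,\qquad A\equiv H+2L,
\]
where $Z$ is a contracted $\mathbb Q$-divisor. Every contracted curve $E$ satisfies $ZE=-3KE\le0$, so $Z\ge0$.

By Lemma \ref{G}, $\chi(-2L)=0$. Serre duality and restriction to $\Gamma$ give $\chi(2L)=0$ and $\chi(A)=n$, so $h^0(A)\ge n$. Set $\Delta=\lfloor Z\rfloor$. As $p_g(S)=q(S)=0$, we have $h^0(K_{S'}+\Delta)=h^1(\calO_\Delta)$. By Lemma \ref{h1},
\[
n\le h^0(A)\le h^0(K_{S'}+\Delta)\le K\Delta\le KZ=(2H+2L)(H+2L)-n=n+4L^2 .
\]
So $L^2\ge0$.
\end{proof}

Together with Proposition \ref{reduction} and (F3), this proves Theorem \ref{main2}, $a)$.

\section{Bidouble covers of del Pezzo surfaces}

Now $d=4$ and $S'=S$. The canonical model $X$ of $S$ is finite over $\Sigma$, and $c$ defines a family of plane cubics.

\begin{lemma}\label{triangle}
On $\hat\Sigma^\circ$ we have $\nu^*\calG=\calO(N_0)\oplus\calO(N_1)\oplus\calO(N_2)$, with $\deg N_i=0$ and $N_0+N_1+N_2\equiv0$. In the corresponding coordinates $c=x_0x_1x_2$.
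\end{lemma}
\begin{proof}
A singular plane cubic has only nodes if and only if its Aronhold invariant of degree 4 is non-zero. This invariant is a section of $(\det\calG)^{-4}$, which has degree 0. So by Lemma \ref{cubic}, $b)$, all the cubics over $\Sigma^\circ$ are nodal.

The scheme of nodes is finite and unramified over $\Sigma^\circ$, so its dominant components are \'etale. Hence over $\hat\Sigma^\circ$ we can choose a node in each fibre, and also order its two tangents. There are then coordinates on each fibre, unique up to scalars, in which the node is $(1:0:0)$ and
\[
c=x_0x_1x_2+a_1x_1^3+a_2x_2^3 .
\]
This splits $\nu^*\calG$ into three line bundles with trivial product. They have degree 0 by semistability. The coefficient $a_i$ is a section of $\calO(-3N_i)$. If $a_i\ne0$, then $N_i$ is torsion, hence trivial, and its generator $s$ has $c(s)\ne0$. So $a_1=a_2=0$ by Lemma \ref{cubic}, $a)$.
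\end{proof}

\begin{lemma}\label{split}
The splitting descends to $\Sigma$. Thus $\calG=\calO(L_0)\oplus\calO(L_1)\oplus\calO(L_2)$, with $\deg L_i=0$ and $L_0+L_1+L_2\equiv0$.
\end{lemma}
\begin{proof}
Otherwise $\deg\nu=2$ and the covering involution $\iota$ exchanges two vertices of the triangle, say $N_2=\iota N_1$. Then $\calG=\calO(L)\oplus\nu_*\calO(N_1)$. On $\Sigma^\circ$, the form $c$ identifies $\calO(-L)$ with the norm of $\calO(N_1)$. By Lemma \ref{G}, $L$ and $N_1$ are non-trivial and $\chi(L)=\chi(N_1)=0$. By \S\ref{dp}, $N_1$ is the image of a root $\lambda$ on the minimal resolution $Y$ of $\hat\Sigma$, and
\begin{equation}\label{four}
(N_1+\iota N_1)^2=2L^2\ge-4 .
\end{equation}
The left side is the square of the projection of $\lambda+\iota\lambda$ orthogonal to the $(-2)$-curves of $Y$.

We have $K_Y^2=2n\in\{6,8\}$. So the roots of $Y$ form a system $A_2+A_1$ or $A_1$, on which $\iota$ acts through the Weyl group. There are three cases.

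If $\iota\lambda=\lambda$, the projection of $\lambda$ is non-zero because $\Cl(\hat\Sigma)$ is torsion free. So its square is $-2$ or $-\frac32$, against \eqref{four}.

If $\iota\lambda\ne\pm\lambda$, then $\lambda\in A_2$, $\iota$ acts on $A_2$ as a reflection, and $(\lambda+\iota\lambda)^2=-6$. Each root $\theta\in A_2$ satisfies $\iota\theta=-\theta$ or $\theta\cdot\iota\theta=-1$, so it is not the class of a $(-2)$-curve. Again \eqref{four} fails.

If $\iota\lambda=-\lambda$, the bundle $\calO(\lambda)\otimes\iota^*\calO(\lambda)$ is trivial. Since $Y$ is rational, $\iota$ has a fixed point, and exchanging the factors acts trivially on the fibre there. So the trivializing section is invariant and the norm of $\calO(N_1)$ is trivial. Then $L\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, $b)$ and $c)$]
Let $w_i$ be a non-zero rational section of $\calO(L_i)\subset\calG$, viewed as a 2-form on $S$. By Lemma \ref{cubic}, $c)$, the functions $g_1=w_1/w_0$ and $g_2=w_2/w_0$ have their squares in $\Bbbk$. Moreover $1,g_1,g_2$ are linearly independent over $\Bbbk$. Hence $\cc(S)=\Bbbk(g_1,g_2)$ is Galois over $\Bbbk$ with group $\zz_2^2$. This proves $b)$.

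Since $w_0$, $g_1w_0$ and $g_2w_0$ have trace zero, $w_0$ is the product of $g_1g_2$ and a rational 2-form on $\Sigma$. So the $\calO(L_i)$ are the three non-trivial eigensheaves of $\varphi_*\omega_X$. Let $\psi_i:Y_i\to\Sigma$ be the corresponding intermediate double covers. Over $\Sigma^\circ$ we have $\psi_{i*}\calO_{Y_i}=\calO\oplus\calO(-H-L_i)$ and $K_{Y_i}\equiv\psi_i^*L_i$.

The classes $L_i$ are non-zero and have sum zero, and the torsion of $\Cl(\Sigma)$ has order at most 2. So some $L_i$ is not torsion. For this $i$ and all $m>0$,
\[
h^0(mK_{Y_i})=h^0(mL_i)+h^0((m-1)L_i-H)=0 .
\]
Since $q(S)=0$, the surface $Y_i$ is rational by Castelnuovo's criterion.
\end{proof}

\section{Conclusion and Remarks}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(b)\Rightarrow(a)$ is clear, and $(c)\Rightarrow(b)$ follows from Borrelli's theorem. For $p_g(S)>0$ the implication $(a)\Rightarrow(c)$ is contained in \cite{B1,X2}; see \cite[Theorem 8]{BCP}.

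Assume $(a)$ and $p_g(S)=0$. If $\deg\varphi=2$, then by \cite[Theorem 5.1]{MP3} either the image is rational or $iii)$ holds. If $\deg\varphi\ge3$, then $\varphi$ factors through a map of degree 2 onto a rational surface by Theorem \ref{main2}. So, unless $iii)$ holds, Borrelli's theorem applies and gives $i)$.
\end{proof}

\begin{corollary}
Let $S$ be a minimal surface of general type with $p_g(S)=0$ and $K_S^2\ge4$. Then $\varphi$ is not birational if and only if $S$ has a pencil of hyperelliptic curves of genus 3.
\end{corollary}
\begin{proof}
Such a surface never presents the standard case. If $\varphi$ is not birational, then $S$ is the minimal model of a Du Val double plane by Theorem \ref{main}, and the pencil is constructed in \cite{B1}. The converse is the main result of \cite{B2}.
\end{proof}

\begin{corollary}\label{burniat}
A minimal surface of general type with $p_g=0$, $K^2=5$ and bicanonical map of degree 4 is a Burniat surface.
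\end{corollary}
\begin{proof}
Zhang proved this when $\Sigma$ is smooth \cite[Theorem 1.1]{Z}, so it suffices to show that $\Sigma$ is smooth.

The minimal resolution of $\Sigma$ has five conic classes $f_1,\dots,f_5$, with $Hf_i=2$, $f_i^2=0$ and $f_if_j=1$ for $i\ne j$. Its roots are the $f_i-f_j$. The $(-2)$-curves divide the five indices into blocks, two indices being in the same block when their classes have the same image in $\Cl(\Sigma)$. If the block $a$ has $n_a$ elements, its image $\bar f_a$ satisfies $\bar f_a^2=1-1/n_a$, and $\bar f_a\bar f_b=1$ for $b\ne a$. The $L_i$ are non-zero images of roots, with sum zero. So they are $\bar f_a-\bar f_b$, $\bar f_b-\bar f_c$ and $\bar f_c-\bar f_a$ for three distinct blocks $a,b,c$. We may assume that $n_a=1$.

Let $L=\bar f_a-\bar f_b$ and let $s:\varphi^*\calO(L)\to\omega_X$ be the natural map. By Lemma \ref{cubic}, $c)$, we have $2\dv(s)=\varphi^*D$ with $D\in|H-2L|$. The divisor $D$ is reduced, because $\calO(L)$ is saturated in $\varphi_*\omega_X$.

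For a block $r\ne a,b$, the class $H-\bar f_a-\bar f_r$ is that of a line $\ell$, with $\ell^2=-1/n_r$ and $D\ell=-1$. So $\ell$ is a simple component of $D$. Hence $D\ell\ge\ell^2$ and $n_r=1$. In particular $n_c=1$, and the same argument for $\bar f_c-\bar f_a$ gives $n_b=1$. All blocks are singletons, so $\Sigma$ is smooth.
\end{proof}

\begin{remark}
The bound $K_S^2\ge3$ in Theorem \ref{main2} is sharp. For $p_g=0$ and $K_S^2=2$ the bicanonical image is $\pp^2$, and the degree is 8 whenever $|2K_S|$ is free. Nor does this bound leave the birationality question open for other regular surfaces. If $p_g=0$ and $K_S^2\le2$, then $\varphi$ is never birational, while the case $p_g>0$, $K_S^2\le2$ is covered by \cite[Theorem 8]{BCP}.
\end{remark}

\begin{remark}
We have not considered irregular surfaces. For $p_g=0$ and $K_S^2=3,4$, we have shown that $|2K_S|$ is free when $\deg\varphi\ge3$. We do not decide whether it can have base points when $\deg\varphi\le2$.
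\end{remark}

\end{document}
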